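\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sm}{\smallsetminus}
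\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Pc}{\overline{\PMap_c(S)}}

\title{Attracting ends and uncountable homology of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every surface $S$, the integral homology of $\Map(S)$ is uncountable in all positive degrees as soon as it is uncountable in degree one. For stable surfaces, and for surfaces with countably many ends, this happens exactly when some end with finite orbit is not an attracting fixed point of any homeomorphism. For every infinite-type surface with countably many ends, the homology of $\Map(S)$ is uncountable in all degrees $i\geq 2$, but it need not be in degree one: the mapping class group of Jacob's ladder has abelianisation $(\bZ/2)^2$. This answers two questions of Palmer and Wu in the negative. We also decide, for every infinite-type surface and every degree, whether the homology of the pure mapping class group is countable.
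\end{abstract}
\maketitle

\section*{Introduction}

The abelianisation of the mapping class group of an infinite-type surface $S$ can be very large. Domat \cite{Dom} found a copy of $\bigoplus_\fc\bQ$, where $\fc$ is the cardinality of the continuum, in the abelianisation of the closure $\Pc$ of the compactly-supported mapping class group. With Dickmann, he did the same for the full mapping class group of the Loch Ness monster surface. Malestein and Tao \cite{MT} obtained uncountable abelianisations for surfaces with exactly one non-planar end and for certain planar surfaces. Palmer and Wu \cite{PW} passed to higher degrees. Their main theorem says that $H_i(\Map(S))$ is uncountable for all $i\geq1$ when $S$ has finite genus and its end space is $E_1\sqcup(E_2\omega+1)$, where some point of $E_2$ is locally homeomorphic to no other point of $E_1\sqcup E_2$.

In the other direction, Field, Patel and Rasmussen \cite{FPR} proved that the commutator subgroup is open when $\Map(S)$ is locally coarsely bounded and all maximal ends other than punctures have infinite orbits. Further perfect or acyclic examples are given in \cite{MT,Vla,PW2}. Bestvina, Domat and Rafi \cite{BDR} classified the stable surfaces whose mapping class groups have automatic continuity. Their discontinuous homomorphisms are in general induced from subgroups of countable index, so they do not determine the size of the abelianisation.

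In this paper we identify the property of $S$ that is responsible for uncountable homology. We rely on several earlier ideas. Detecting infinite products in the abelianisation by a sequence of quasimorphisms, built with the machinery of \cite{BF,BBF15,BBF16}, is Domat's method. Detecting higher classes in an exterior algebra is the method of Palmer and Wu. Our fragmentation of homeomorphisms is modelled on \cite{LRM,Vla,BDR}, and infinite swindles for homeomorphism groups go back to Anderson \cite{And}.

\subsection*{Uncountability in all positive degrees.}
A \emph{cap} at an end $x$ is a closed connected neighbourhood of $x$ in the interior of $S$, bounded by a single circle. Orbits of ends are taken under $\Map(S)$.

\begin{defn}\label{def:attracting}
A homeomorphism $s$ of $S$ \emph{contracts} a cap $U$ to $x$ if $s(U)\subset\intr U$ and the caps $s^n(U)$, $n\geq0$, form a neighbourhood basis of $x$. The end $x$ is \emph{attracting} if such $s$ and $U$ exist.
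\end{defn}

Punctures are attracting. So are both ends of \emph{Jacob's ladder}, the surface without boundary that has exactly two ends, both non-planar.

\begin{athm}\label{thm:A}
Let $S$ be any surface with an end that has finite orbit and is not attracting. Then the graded abelian group $H_*(\Map(S))$ has a direct summand isomorphic to the exterior algebra $\Lambda^*_\bZ\bigl(\bigoplus_\fc\bQ\bigr)$.
\end{athm}

\begin{rem}
Suppose that $x$ is the only non-planar end, or the only accumulation point of some orbit $T$. Then $x$ is fixed by $\Map(S)$. It is not attracting, since for large $n$ the surface $S\sm s^n(U)$ would have larger (finite) genus, respectively more ends in $T$, than $S\sm U$. This special case already contains \cite[Theorem B]{PW}, with $\bQ$ in place of $\bZ$ and with no restriction on the genus.
\end{rem}

The next theorem gives the converse. Maximal and stable ends are meant in the sense of Mann and Rafi \cite{MR}; see \S\ref{s:surfaces}.

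\begin{athm}\label{thm:B}
Consider the following conditions on a surface $S$.
\begin{enumerate}
\item Some end with finite orbit is not attracting.
\item $H_i(\Map(S))$ is uncountable for every $i\geq1$.
\item $H_1(\Map(S))$ is uncountable.
\item Some maximal end is not attracting.
\end{enumerate}
For every surface, $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$. If every maximal end with infinite orbit is stable, then all four conditions are equivalent. This applies to all stable surfaces and to all surfaces with countably many ends.
\end{athm}

Without the last hypothesis, (2) does not imply (1); see Example \ref{ex:signs}. For the remaining surfaces we have the criterion (3), but no purely topological one.

\subsection*{Countably many ends.}
Palmer and Wu ask whether (2) holds for every infinite-type surface with countably many ends \cite[Question 0.6]{PW}. It does not, but it can fail only in degree one.

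\begin{athm}\label{thm:C}
Let $S$ be an infinite-type surface with countably many ends.
\begin{enumerate}
\item For every $i\geq2$, the group $H_i(\Map(S))$ contains $\bigoplus_\fc\bZ$.
\item If $S$ has finite genus and end space $\omega^\alpha\cdot n+1$, then $H_1(\Map(S))$ is countable if and only if $n\geq2$ and $\alpha$ is a successor ordinal.
\item If $S$ is Jacob's ladder, then $H_1(\Map(S))\cong(\bZ/2)^2$.
\end{enumerate}
\end{athm}

They also ask whether countability of $H_i(\Map(S))$ for one $i\geq1$ forces finite generation for all $i$ \cite[Question 7.1]{PW}. Jacob's ladder shows that it does not.

\subsection*{Pure mapping class groups.}
The homology of $\PMap(S)$ is uncountable in all positive degrees when $S$ has infinite type and at most one, or infinitely many, non-planar ends \cite[Remark 4.7]{PW}. The other cases were left open there, and both behaviours occur among them.

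\begin{athm}\label{thm:D}
Let $S$ be an infinite-type surface. If $S$ has finitely many ends, of which $n\geq2$ are non-planar, then $H_1(\PMap(S))\cong\bZ^{n-1}$, while $H_i(\PMap(S))$ contains $\bigoplus_\fc\bZ$ for all $i\geq2$. In every other case, $H_*(\PMap(S))$ has a direct summand $\Lambda^*_\bZ\bigl(\bigoplus_\fc\bQ\bigr)$.
\end{athm}

The divisible summands also give information about cohomology; see Corollary \ref{cor:cohomology}.

\subsection*{Outline.}
All of our infinite-order classes are detected using the vector space
\[
\bM=\bR^\bN/\ell^\infty
\]
of sequences modulo bounded sequences. A contraction acts on $\bM$ by the shift $\tau$. The map $\tau-1$ is surjective, and its kernel, which consists of the classes of Lipschitz sequences, is uncountable. This suggests that a contraction should destroy classes in degree one and create classes in degree two, and we prove that it does both.

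After background in \S\ref{s:surfaces}, we show in \S\ref{s:ends} that every end is attracting or \emph{incompressible}. The quasimorphisms are constructed in \S\ref{s:tools} and used in \S\ref{s:A} to prove Theorem \ref{thm:A}. In \S\ref{s:B} we prove a vanishing result at attracting ends and deduce Theorem \ref{thm:B}. In \S\ref{s:higher} we construct higher classes at attracting ends. Theorems \ref{thm:C} and \ref{thm:D} follow in \S\ref{s:CD}, and \S\ref{s:open} lists what remains open. Appendix \ref{app} contains a lemma on Polish groups.

\section{Surfaces and their ends}\label{s:surfaces}

Surfaces are connected, oriented and second countable, with compact boundary. Self-homeomorphisms preserve the orientation and fix the boundary pointwise, and we often use the same letter for a homeomorphism and its class. The group $\Map(S)$ is Polish, but homology always means the homology of the underlying discrete group. Exterior algebras are taken over $\bZ$.

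We write $E(S)$ for the space of ends. Homeomorphisms between subsets of end spaces are always required to match non-planar ends with non-planar ends. A \emph{puncture} is an isolated planar end. The caps at an end $x$ form a neighbourhood basis of $x$, and the ends of a cap $U$ form a clopen subset $E(U)\subseteq E(S)$.

We use the classification of surfaces \cite{Ric} in the following form. If two surfaces have the same genus and the same number of boundary circles, then every homeomorphism between their end spaces is induced by an orientation-preserving homeomorphism of the surfaces. It may be chosen to extend any orientation-preserving identification of the boundaries.

An end is \emph{maximal} if it lies in a minimal non-empty closed $\Map(S)$-invariant subset of $E(S)$. By compactness, every orbit closure contains a maximal end. A minimal set is finite or perfect, because its isolated points form a relatively open invariant subset. Hence the orbit of a maximal end $x$ either is finite or accumulates at $x$, and it is finite if $E(S)$ is countable. Ends with finite orbit are maximal.

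An end $x$ is \emph{stable} if it has a clopen neighbourhood $\Omega\subseteq E(S)$ such that every neighbourhood of $x$ contains a clopen copy of $\Omega$. A surface is \emph{stable} if all of its ends are.

\begin{lem}\label{lem:local}
Choose a cap $U_y$ at every end $y$ of $S$. The classes that are supported in one of these caps generate a subgroup of countable index in $\Map(S)$.
\end{lem}
\begin{proof}
Finitely many of the caps cover $E(S)$. Choose a compact subsurface $C$ that contains their boundaries and the complement of their union. Each of the finitely many components of $S\sm C$ lies in one of the caps. So our subgroup contains all classes that are the identity on $C$. These form an open subgroup, which has countable index.
\end{proof}

\section{Attracting and incompressible ends}\label{s:ends}

\subsection{Recognising attracting ends}

\begin{lem}\label{lem:recognition}
Let $U$ be a cap at $x$, let $R=S\sm\intr U$ and let $B$ be a surface with two boundary circles. Suppose that:
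\begin{itemize}
\item[(a)] the surface $R\cup B$, glued along $\partial U$, is homeomorphic to $R$;
\item[(b)] every point of $E(U)\sm\{x\}$ has a clopen neighbourhood homeomorphic to a clopen subset of $E(B)$;
\item[(c)] every neighbourhood of $x$ in $E(S)$ contains a clopen copy of $E(B)$ that avoids $x$;
\item[(d)] either $U$ and $B$ are planar, or $x$ is non-planar and $B$ has positive genus.
\end{itemize}
Then $x$ is attracting.
\end{lem}
\begin{proof}
Put $X=E(U)\sm\{x\}$ and $Y=E(B)\times\bN$. By (b), $X$ is a countable disjoint union of copies of clopen subsets of $E(B)$, so $Y\cong X\sqcup Y'$ for some $Y'$. By (c), a sequence of disjoint clopen copies of $E(B)$ converges to $x$, so $X\cong Y\sqcup X'$ for some $X'$. Since $Y\cong Y\sqcup Y$, we get $X\cong X\sqcup Y$. Since $Y\cong Y\times\bN\cong(X\times\bN)\sqcup(Y'\times\bN)$, we get $Y\cong X\sqcup Y$. Thus $X\cong Y$.

Glue copies $B_0,B_1,\ldots$ of $B$ in a chain. The end space of the chain is $Y$ with one point $\infty$ added at infinity. By (d) and the classification, we may identify $U$ with the chain so that $x=\infty$. By (a), the shift $B_j\to B_{j+1}$ extends to $S$ by a homeomorphism $R\to R\cup B_0$. The result contracts $U$ to $x$.
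\end{proof}

\begin{cor}\label{cor:stable}
A stable maximal end $x$ with infinite orbit is attracting.
\end{cor}
\begin{proof}
Choose a cap $U$ at $x$ with $E(U)\subseteq\Omega$ that omits some point $x'$ of the orbit and that is planar if $x$ is planar. Let $B$ be $U$ minus an open disc. Conditions (b) and (d) are clear. Every neighbourhood of every point of the orbit contains a clopen copy of $E(B)=E(U)$. As the orbit accumulates at $x$, condition (c) holds at $x$, and hence also at $x'$.

So $E(R)$ contains a sequence of disjoint clopen copies of $E(B)$ converging to $x'$. Shifting along it gives $E(R)\sqcup E(B)\cong E(R)$. Either $B$ is planar or $R$ has infinite genus, so (a) follows.
\end{proof}

Similar shifts are constructed in \cite{FPR,MT}.

\subsection{Incompressible ends}

\begin{notation}\label{not:G}
Call a group $G$ \emph{admissible} if $\Pc\leq G\leq\Map(S)$. Given such a group and an end $x$, let $G_x$ be the stabiliser of $x$. Fix a point $p\in\intr S$ and put $\Sigma=S\sm\{p\}$. Let $\Gamma$ and $\Gamma_c$ be the preimages of $G_x$ and $\Pc$ in the based mapping class group $\Map(S,p)\leq\Map(\Sigma)$. Whenever $p$ is in use, caps are required to avoid it.

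A class is \emph{trivial near $x$} if it has a representative that is the identity on a cap at $x$. The kernel of $\Gamma\twoheadrightarrow G_x$ consists of point-pushing classes, which are trivial near $x$.
\end{notation}

\begin{defn}
A subgroup $\Delta\leq\Gamma$ \emph{compresses} a cap $V$ at $x$ if, for every cap $W$ at $x$, some homeomorphism representing an element of $\Delta$ sends $V$ into $W$. The end $x$ is \emph{incompressible for $G$} if $\Gamma$ is the union of subgroups $\Gamma_0\leq\Gamma_1\leq\cdots$ that contain $\Gamma_c$ and compress no cap at $x$.
\end{defn}

A group that compresses $V$ also compresses every smaller cap at $x$. A puncture is never incompressible.

\begin{prop}\label{prop:dichotomy}
An end that is not attracting is incompressible for $\Map(S)$.
\end{prop}
\begin{proof}
Let $x$ be the end. If $\Gamma$ compresses no cap, take $\Gamma_n=\Gamma$. Otherwise let $U$ be a cap compressed by $\Gamma$, and choose a basis of caps $U=U_0\supset U_1\supset\cdots$ at $x$. Define
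\[
O_n=\Map(S)\cdot\bigl(E(U)\sm E(U_n)\bigr),\qquad Z_n=E(U)\sm O_n\subseteq E(U_n).
\]

We claim that each $Z_m$ contains a point other than $x$. Suppose that $Z_m\subseteq\{x\}$. Choose $g\in\Gamma$ with $g(U)\subset\intr U_m$ and put $B=U\sm\intr g(U)$. If $x$ is non-planar, take $g(U)$ so small that $B$ has positive genus. We check the conditions of Lemma \ref{lem:recognition}. Condition (a) holds because $R\cup B=g(R)$. Condition (b) holds because the orbit of each point of $E(U)\sm\{x\}$ meets $E(U)\sm E(U_m)\subseteq E(B)$. Condition (c) holds because $\Gamma$ fixes $x$ and compresses $U$. If $x$ is planar then $U$ embeds in a planar cap, so (d) holds as well. Thus $x$ is attracting, a contradiction.

Let $\Gamma_n=\{g\in\Gamma\mid g(Z_n)=Z_n\}$. These subgroups contain $\Gamma_c$. They increase with $n$, because $Z_{n+1}=Z_n\sm O_{n+1}$ and $O_{n+1}$ is invariant. Given $g\in\Gamma$, choose $n$ with $g^{\pm1}(U_n)\subseteq U$. Then $g^{\pm1}(Z_n)\subseteq E(U)\sm O_n=Z_n$, so $g\in\Gamma_n$.

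Suppose that $\Gamma_n$ compresses a cap. Then $\Gamma_m$ compresses $U_m$ for some $m\geq n$. Choose $z\in Z_m\sm\{x\}$. Every $g\in\Gamma_m$ satisfies $z\in g(Z_m)\subseteq E(g(U_m))$. So $g(U_m)$ never lies in a cap that omits $z$, a contradiction.
\end{proof}

\subsection{Graduated ends}\label{ss:graduated}
Call an end $x$ \emph{graduated} if it is an isolated point of the set of non-planar ends, or an isolated point of the set $T'$ of accumulation points of some orbit $T$. Closely related conditions appear in \cite{MT,BDR}.

Fix one of these two alternatives. Call a cap at $x$ \emph{small} if it has no non-planar end, respectively no end in $T'$, other than $x$. For small caps $W\subset\intr V$, let $m(V,W)$ be the genus of $V\sm W$, respectively the number of points of $T$ in $E(V)\sm E(W)$. This number is finite, additive and $\Gamma$-invariant, and it tends to infinity as $W$ shrinks to $x$. Fix a small cap $U$, and define the \emph{level} of a small cap $V$ by
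\[
\ell(V)=m(U,W)-m(V,W),
\]
where $W$ is any sufficiently small cap at $x$. The level is an isotopy invariant, $\ell(U)=0$, and $V'\subseteq V$ implies $\ell(V')\geq\ell(V)$. Differences of levels are $\Gamma$-invariant, so there is a homomorphism $\phi\colon\Gamma\to\bZ$, the \emph{flux}, such that
\[
\ell(g(V))=\ell(V)+\phi(g)\qquad\text{for all small caps }V.
\]
The flux vanishes on classes that are trivial near $x$, and its kernel compresses no cap.

\begin{lem}\label{lem:pure}
Let $S$ have infinite type. Then some end is incompressible for $\Pc$. If $S$ has infinitely many ends, or exactly one non-planar end, then some end is incompressible for $\PMap(S)$.
\end{lem}
\begin{proof}
In each case we take $\Gamma_n=\Gamma$. If $E(S)$ is infinite, let $x$ be a non-isolated end. A pure class cannot send a cap $V$ into a cap that omits one of the ends of $V$, so no cap is compressed.

If $E(S)$ is finite, let $x$ be a non-planar end. It is graduated, and it suffices to show that $\phi=0$. An element of $\Gamma_c$ is the product of a compactly-supported class and a class preserving $U$, so it has zero flux. If $x$ is the only non-planar end, then $\ell(V)$ differs by a constant from the genus of $S\sm V$, so every class has zero flux.
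\end{proof}

\section{Tools for detecting homology classes}\label{s:tools}

\subsection{Quasimorphisms}
A function $q\colon\Delta\to\bR$ on a group is a \emph{quasimorphism} if its \emph{defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. It is \emph{homogeneous} if $q(g^n)=nq(g)$ for all $n\in\bZ$, and it is then additive on commuting elements. A curve \emph{cuts} a subsurface if it cannot be isotoped off it.

The following is a version of the construction in \cite{Dom}; see also \cite{HQR}. We include the proof because we need it for general subgroups, and we need property (ii).

\begin{prop}\label{prop:qm}
Let $K$ be a compact connected subsurface of the interior of a surface $\Sigma$, with $\chi(K)\leq-3$ and with no boundary circle bounding a disc. Let $\Delta\leq\Map(\Sigma)$ contain the classes supported in $K$. Suppose that $g(K)\cap K\neq\varnothing$ for every homeomorphism $g$ representing an element of $\Delta$. Then there are $f\in[\Map(K),\Map(K)]$ and a homogeneous quasimorphism $q\colon\Delta\to\bR$ of defect at most $1$ such that $q(f)=1$, and such that $q(u)=0$ whenever
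\begin{itemize}
\item[(i)] $u$ is the identity on $K$, or
\item[(ii)] $u$ preserves a curve that cuts every $\Delta$-translate of $K$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: the element $f$.} The curve graph $\cC(K)$ is hyperbolic \cite{MM}, and the action of $H=\Map(\intr K)$ on it satisfies the condition WPD of \cite{BF}. By \cite[Proposition 6 and the proof of Theorem 1]{BF}, there is a homogeneous quasimorphism $\psi$ on $H$ that is not a homomorphism and that vanishes on elements with bounded orbits in $\cC(K)$.

Let $P$ be the image of $\Map(K)$ in $H$, a normal subgroup of finite index. If $\psi$ vanished on $[P,P]$, it would descend to the virtually abelian group $H/[P,P]$ and would therefore be a homomorphism. So there is $f\in[\Map(K),\Map(K)]$ with $\psi(f)\neq0$. This element is pseudo-Anosov, and no positive power of it is conjugate in $H$ to a negative power. By \cite[Proposition 6(4)]{BF}, no element of $H$ interchanges its two fixed points at infinity.

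\emph{Step 2: a hyperbolic graph.} Let $\bY$ be the set of isotopy classes of $\Delta$-translates of $K$. Distinct members of $\bY$ cannot be made disjoint. They cannot be nested either, since they are homeomorphic and $\pi_1$-injective. So the boundary of each cuts the other.

For finite multicurves $\mu,\nu$ that cut $Y\in\bY$, let $d_Y(\mu,\nu)$ be the diameter of the union of their subsurface projections to $\cC(Y)$. There is a constant $\theta$ such that:
\begin{itemize}
\item $d_Y(\mu,\mu)\leq\theta$;
\item for distinct $X,Y,Z\in\bY$, at most one of $d_X(\partial Y,\partial Z)$, $d_Y(\partial X,\partial Z)$, $d_Z(\partial X,\partial Y)$ exceeds $\theta$;
\item given $\mu$ and $\nu$, only finitely many $Y\in\bY$ cut by both have $d_Y(\mu,\nu)>\theta$.
\end{itemize}
For finite-type surfaces see \cite[\S5]{BBF15}, where the constant does not depend on the surface. The first two statements take place in a compact subsurface, so they hold in $\Sigma$. For the third, choose a compact $\pi_1$-injective subsurface $C$ containing $\mu\cup\nu$. If $Y$ is cut by $\mu$ and $\nu$ and cannot be isotoped into $C$, then $\partial C$ cuts $Y$. Since $\partial C$ is disjoint from $\mu$ and $\nu$, the number $d_Y(\mu,\nu)$ is then universally bounded. This reduces the third statement to $C$.

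These are the projection axioms. By \cite[Theorems A, B and 4.13]{BBF15}, for every sufficiently large $r$, which we take to be at least $2\theta$, the group $\Delta$ acts on a hyperbolic graph $\bX$ with the following properties. The graphs $\cC(Y)$, $Y\in\bY$, embed in $\bX$ disjointly, isometrically and equivariantly. The nearest-point projection of any one of them to any other has uniformly bounded diameter. Finally, if $\alpha$ is a vertex of $\cC(K)$ and $\mu=\alpha\cup\partial K$, then
\begin{equation}\label{eq:distance}
d_\bX(\alpha,g\alpha)\leq6r+4\sum_{Y\in\bY}[d_Y(\mu,g\mu)]_r\qquad(g\in\Delta).
\end{equation}
Here $[t]_r$ is $t$ if $t>r$ and is $0$ otherwise.

\emph{Step 3: the quasimorphism.} The element $f$ acts hyperbolically on $\bX$, with a quasi-axis $\lambda\subset\cC(K)$. Suppose that $g\in\Delta$ does not fix both endpoints of $\lambda$. Then the projection of $g\lambda$ to $\lambda$ has diameter bounded independently of $g$. If $gK\neq K$, this follows from Step 2. If $gK=K$, it follows from WPD and Step 1.

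This property is called WWPD in \cite{BBF16}. By \cite[Corollary 3.2]{BBF16}, applied to a power of $f$, it yields a quasimorphism on $\Delta$ that is unbounded on the powers of $f$ and bounded on the powers of every element with bounded orbits in $\bX$. Homogenise it, replace $f$ by a high power, and rescale. This gives $q$ with $q(f)=1$ and defect at most $1$.

\emph{Step 4: vanishing.} It suffices to show that $u$ has a bounded orbit in $\bX$. In case (i), it fixes $\alpha$. In case (ii), let $c$ be the curve. For all $Y\in\bY$ and $n\in\bZ$ we have
\[
d_Y(\mu,u^n\mu)\leq d_Y(\mu,c)+d_Y(c,u^n\mu)=d_Y(\mu,c)+d_{u^{-n}Y}(c,\mu).
\]
Since $r\geq2\theta$, we have $[a+b]_r\leq2[a]_\theta+2[b]_\theta$. So for $g=u^n$ the sum in \eqref{eq:distance} is at most $4\sum_Y[d_Y(\mu,c)]_\theta$, which is finite and independent of $n$.
\end{proof}

We return to Notation \ref{not:G}. Let $W\subset\intr V$ be caps at $x$. A \emph{core} of $(V,W)$ is a compact connected subsurface $K\subseteq V\sm\intr W$ with $\partial V\cup\partial W\subseteq\partial K$ and $\chi(K)\leq-3$, no boundary circle of which bounds a disc in $\Sigma$. If $x$ is not a puncture, then $V\sm W$ has large genus or many ends once $W$ is small enough, and so a core exists.

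\begin{lem}\label{lem:core}
Let $K$ be a core of $(V,W)$.
\begin{itemize}
\item[(a)] If $V'$ is a cap at $x$ with $\partial V'\cap K=\varnothing$, then $V'\subseteq W$ or $V\subseteq V'$.
\item[(b)] If a homeomorphism $g$ fixes $p$ and $x$, and $g(K)\cap K=\varnothing$, then $g(V)\subseteq W$ or $g^{-1}(V)\subseteq W$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The set $(S\sm V)\cup K\cup W$ contains a ray from $p$ to $x$, which must cross $\partial V'$. Hence $\partial V'$ lies in $W$ or in $S\sm V$. In the first case, $S\sm W$ is connected, contains $p$ and misses $\partial V'$, so $V'\subseteq W$. In the second case, $V$ is connected, has $x$ as an end and misses $\partial V'$, so $V\subseteq V'$.

(b) The connected set $g(K)$ contains $\partial g(V)$, so by the same argument it lies in $W$ or in $S\sm V$. In the first case $g(V)\subseteq W$. In the second case $\partial g(W)\subset S\sm V$, so $V\subseteq g(W)$.
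\end{proof}

\subsection{Divisible classes}
For a torsion-free abelian group $A$ there is a natural isomorphism $H_*(A)\cong\Lambda^*A$ \cite[Theorem V.6.4]{Bro}. A family of infinite sets is \emph{almost disjoint} if any two members have finite intersection. Every countably infinite set has an almost disjoint family of $\fc$ subsets. The next lemma refines \cite[Lemma 3.2]{PW}.

\begin{lem}\label{lem:divisible}
Let $P_n$, $n\in\bN$, be groups, let $f_n\in[P_n,P_n]$, and let $\rho\colon\prod_nP_n\to G$ be a homomorphism. Define $\iota\colon\bZ^\bN\to G$ by $\iota(a)=\rho\bigl((f_n^{a_n})_n\bigr)$. Suppose that a homomorphism $Q\colon G\to\bM$ satisfies $Q\iota(a)=[a]$ for all $a$. Then $\Lambda^*\bigl(\bigoplus_\fc\bQ\bigr)$ is a direct summand of $H_*(G)$.
\end{lem}
\begin{proof}
Let $A=\bZ^\bN$, and let $\bar A$ be its quotient by the span of the unit vectors $e_n$. The kernel of $\Lambda^*A\to\Lambda^*\bar A$ is spanned by the elements $e_n\wedge w$, where $w$ is a wedge of sequences whose $n$th terms vanish. The image of $e_n\wedge w$ in the homology of $P_n\times\prod_{m\neq n}P_m$ is a cross product with $[f_n]=0\in H_1(P_n)$. So $\iota_*$ factors through $\Lambda^*\bar A$.

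Let $F$ range over an almost disjoint family of $\fc$ subsets of $\bN$. Put $a^F_n=n!$ for $n\in F$, and $a^F_n=0$ otherwise. In the torsion-free group $\bar A$, each $a^F$ is divisible by every positive integer. The images of the $a^F$ in $\bM$ are linearly independent. So the $a^F$ span a rational vector space $D\leq\bar A$ of dimension $\fc$ that injects into $\bM$. A linear retraction $\bM\to D$ makes the composite
\[
\Lambda^*D\longrightarrow\Lambda^*\bar A\longrightarrow H_*(G)\xrightarrow{\ Q_*\ }\Lambda^*\bM\longrightarrow\Lambda^*D
\]
the identity.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{s:A}

By Proposition \ref{prop:dichotomy}, Theorem \ref{thm:A} is a special case of the following.

\begin{thm}\label{thm:incompressible}
Let $G$ be admissible, and let $x$ be an end that has finite $G$-orbit and is incompressible for $G$. Then $\Lambda^*\bigl(\bigoplus_\fc\bQ\bigr)$ is a direct summand of $H_*(G)$.
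\end{thm}
\begin{proof}
Choose inductively a basis of caps $V_0\supset W_0\supset V_1\supset W_1\supset\cdots$ at $x$, each in the interior of the previous one, so that no representative of an element of $\Gamma_n$ sends $V_n$ into $W_n$, and so that $(V_n,W_n)$ has a core $K_n$. By Lemma \ref{lem:core}(b), Proposition \ref{prop:qm} applies to $K_n$ and $\Gamma_n$. Let $f_n$ and $q_n\colon\Gamma_n\to\bR$ be its output.

For $g\in\Gamma$, the number $q_n(g)$ is defined for all large $n$. The defects are uniformly bounded, so
\[
Q_x\colon\Gamma\longrightarrow\bM,\qquad g\longmapsto[(q_n(g))_n]
\]
is a homomorphism. A class that is trivial near $x$ is the identity on $K_n$ for large $n$, so it lies in the kernel by Proposition \ref{prop:qm}(i). Hence $Q_x$ descends to $G_x$.

The $K_n$ are disjoint and converge to $x$, so they define a homomorphism $\prod_n\Map(K_n)\to\Gamma_c$. Put $\iota(a)=\prod_nf_n^{a_n}$. For each $n$, this is a commuting product of $f_n^{a_n}$ and a class that is the identity on $K_n$. Thus $q_n(\iota(a))=a_n$ and $Q_x\iota(a)=[a]$.

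Let $Q\colon G\to\bM$ be obtained by composing the transfer $H_1(G)\to H_1(G_x)$ with $Q_x$. Since $\iota(a)$ acts trivially on $G/G_x$, we have
\[
Q\iota(a)=\sum_{t\in G/G_x}Q_x\bigl(t^{-1}\iota(a)t\bigr).
\]
If $t(x)\neq x$, then $t^{-1}\iota(a)t$ is trivial near $x$ and contributes zero. So $Q\iota(a)=[a]$, and Lemma \ref{lem:divisible} applies.
\end{proof}

\section{Contractions and the proof of Theorem \ref{thm:B}}\label{s:B}

\begin{prop}\label{prop:vanishing}
Suppose that $s$ contracts $U$ to $x$. Let $g$ be a homeomorphism that is supported in $U$ and fixes $x$. Then $g$ is a product of commutators in the group generated by $s$ and the homeomorphisms supported in $U$.
\end{prop}

For certain infinite products of Dehn twists, with a handle shift in place of $s$, this was observed in \cite[Remark 4.9]{PW}. For the proof, write $U_n=s^n(U)$ and $S[a,b]=U_a\sm\intr U_b$. Thus $s$ sends $S[a,b]$ onto $S[a+1,b+1]$. Our first lemma is an analogue for surfaces of an extension property of end spaces in \cite{BDR}.

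\begin{lem}\label{lem:extension}
Let $g$ be supported in $U_a$ and fix $x$, and let $b>a$. Then there are $e>b$ and a homeomorphism $h$ supported in $S[a,e]$ that agrees with $g$ outside $\intr U_b$.
\end{lem}
\begin{proof}
Choose $c>b$ with $U_c\subset\intr g(U_b)$, and put $C=g(U_b)\sm\intr U_c$ and $e=c+b-a$. Compare the two surfaces
\[
S[a,c]=g(S[a,b])\cup C\qquad\text{and}\qquad g(U_b)\sm\intr U_e=C\cup S[c,e].
\]
Each is obtained by gluing $C$ to a copy of $S[a,b]$ along one circle, so they are homeomorphic by the classification. Also $S[a,c]\cong S[b,e]$. Hence there is a homeomorphism $S[b,e]\to g(U_b)\sm\intr U_e$ that equals $g$ on $\partial U_b$ and the identity on $\partial U_e$. Extend it by $g$ outside $U_b$ and by the identity on $U_e$.
\end{proof}

Call a homeomorphism \emph{diagonal} if it is supported in $U$, fixes $x$, and is the identity on infinitely many of the circles $\partial U_n$.

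\begin{lem}\label{lem:fragmentation}
Every homeomorphism $g$ that is supported in $U$ and fixes $x$ is a product of two diagonal homeomorphisms.
\end{lem}
\begin{proof}
Let $a>0$. By Lemma \ref{lem:extension}, we can write $g=h'g'$, with $h'$ supported in some $S[0,c]$ and $g'$ supported in $U_a$. Choose $b>a$ with $g'(U_b)\subseteq U_c$, so that $g=g'$ on $U_b$. Applying Lemma \ref{lem:extension} to $g'$ gives $e>b$ and a homeomorphism supported in $S[a,e]$ that agrees with $g$ on $\partial U_b$.

Repeating this, we obtain $a_0<b_0<a_1<b_1<\cdots$ and homeomorphisms $h_i$ supported in $S[a_i,a_{i+1}]$ that agree with $g$ on $\partial U_{b_i}$. Both $h=\prod_ih_i$ and $h^{-1}g$ are diagonal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
By Lemma \ref{lem:fragmentation}, we may assume that $g$ is diagonal. Then $g=\prod_{i\geq0}g_i$, with $g_i$ supported in $A_i=S[n_i,n_{i+1}]$, for some $0=n_0<n_1<\cdots$. Passing to a subsequence of the $n_i$, we may assume that the lengths $l_i=n_{i+1}-n_i$ are non-decreasing. Then $s^{l_i}(A_i)\subseteq A_{i+1}$. Define recursively
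\[
h_0=g_0,\qquad h_i'=s^{l_i}h_is^{-l_i},\qquad h_{i+1}=g_{i+1}h_i'.
\]
Thus $h_i$ is supported in $A_i$, the homeomorphism $h'_i$ is supported in $A_{i+1}$, and
\begin{equation}\label{eq:swindle}
\prod_ih_i=g\prod_ih'_i.
\end{equation}
The conjugating elements $s^{l_i}$ depend on $i$. To replace them by the single element $s$, put
\[
F_i=h_i\,(sh_is^{-1})\cdots(s^{l_i-1}h_is^{1-l_i}),\qquad\text{so that}\qquad h_i\cdot sF_is^{-1}=F_i\cdot h'_i.
\]
All four factors in the last identity are supported in $A_i\cup A_{i+1}$. For even $i$, these subsurfaces have disjoint interiors and form a locally finite family. So we may multiply the identities over all even $i$, which gives
\[
\Bigl(\prod_{i\text{ even}}h_i\Bigr)\cdot sFs^{-1}=F\cdot\prod_{i\text{ even}}h'_i,\qquad\text{where }F=\prod_{i\text{ even}}F_i.
\]
Hence $\prod_{i\text{ even}}h_i$ and $\prod_{i\text{ even}}h'_i$ agree in the abelianisation. The same holds for odd $i$. By \eqref{eq:swindle}, $g$ vanishes in the abelianisation.
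\end{proof}

\begin{cor}\label{cor:vanishing}
Suppose that the orbit closure of an end $y$ contains an attracting end $x$. Then there is a cap at $y$ such that all classes supported in it vanish in $H_1(\Map(S))$.
\end{cor}
\begin{proof}
Let $s$ contract $U$ to $x$. The orbit of $y$ meets $E(U)$, and we are free to replace $y$ by any point of its orbit. If we can take $y\in E(U)\sm\{x\}$, use a cap at $y$ that lies in $U$ and omits $x$. Otherwise the orbit meets $E(U)$ in exactly the point $x$, and we use $y=x$ and the cap $U$. In both cases, every homeomorphism supported in the cap fixes $x$, so Proposition \ref{prop:vanishing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $G=\Map(S)$. Theorem \ref{thm:A} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. If (4) fails, then Corollary \ref{cor:vanishing} applies to every end, and $H_1(G)$ is countable by Lemma \ref{lem:local}. Thus $(3)\Rightarrow(4)$. Under the stability hypothesis, Corollary \ref{cor:stable} gives $(4)\Rightarrow(1)$.

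It remains to prove $(3)\Rightarrow(2)$ for an arbitrary surface. We may assume that (1) fails. By Lemma \ref{lem:polish}, there is a prime field $\bF$ such that $\mathcal V=H_1(G)\otimes\bF$ is uncountable. Let $v\colon G\to\mathcal V$ be the natural map, and let $G(U)$ denote the group of classes supported in a cap $U$. By Lemma \ref{lem:local}, there is an end $y$ such that $v(G(U))$ is uncountable for every cap $U$ at $y$. The same is then true at every point of the orbit of $y$. By Corollary \ref{cor:vanishing}, $y$ is not attracting, so its orbit is infinite.

Given $k\geq2$, choose disjoint caps $U_1,\ldots,U_k$ at $k$ points of this orbit. Since $\bF$ is countable, there are $g_j\in G(U_j)$, for $2\leq j\leq k$, with $v(g_2),\ldots,v(g_k)$ linearly independent. Send $g\in G(U_1)$ to the image of the fundamental class under the homomorphism $\bZ^k\to G$ defined by $(g,g_2,\ldots,g_k)$. By bilinearity of the cross product, this is a homomorphism $z\colon G(U_1)\to H_k(G)$.

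Suppose that $v(g),v(g_2),\ldots,v(g_k)$ are linearly independent. Dual linear forms on $\mathcal V$ give $k$ classes in $H^1(G;\bF)$ whose cup product evaluates to $\pm1$ on $z(g)$, so $z(g)\neq0$. Thus $v(\ker z)$ lies in the countable span of $v(g_2),\ldots,v(g_k)$. As $v(G(U_1))$ is uncountable, so is the image of $z$.
\end{proof}

\section{Higher homology at attracting ends}\label{s:higher}

\begin{thm}\label{thm:higher}
Let $G$ be admissible, and let $x$ be a graduated end with finite $G$-orbit. Suppose that a homeomorphism $s$ representing an element of $G$ contracts a cap $U$ to $x$. Then $H_i(G)$ contains $\bigoplus_\fc\bZ$ for every $i\geq2$.
\end{thm}

We will use the Wang sequence of a semi-direct product with $\bZ=\langle s\rangle$,
\[
H_{k+1}(N\rtimes\bZ)\xrightarrow{\ \partial\ }H_k(N)\xrightarrow{\ s_*-1\ }H_k(N),
\]
which is exact, and natural for equivariant homomorphisms of $N$.

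\begin{proof}
\emph{Step 1: an equivariant homomorphism.} Replacing $U$ by some $s^j(U)$, we may assume that $U$ is small and avoids $p$. We measure levels from $U$, as in \S\ref{ss:graduated}. After composing $s$ with an isotopy supported outside $s(U)$, we may assume that $s(p)=p$. After replacing $s$ by a power, we may assume that $d=\phi(s)>0$ and that $(U,s(U))$ has a core $K$. For $j\in\bZ$, put $U_j=s^j(U)$ and $K_j=s^j(K)$. The cap $U_j$ is small and has level $dj$, and the $K_j$ have disjoint interiors.

No element of $\ker\phi$ sends $U$ into $U_1$. By Lemma \ref{lem:core}(b), Proposition \ref{prop:qm} applies to $K$ and $\Delta=\ker\phi$. Let $f$ and $q$ be its output. Then
\[
Q\colon\Delta\longrightarrow\bM,\qquad g\longmapsto\bigl[(q(s^{-j}gs^j))_{j\geq0}\bigr]
\]
is a homomorphism. It satisfies $Q(sgs^{-1})=\tau Q(g)$, where $\tau$ is the shift $(a_0,a_1,\ldots)\mapsto(0,a_0,a_1,\ldots)$, an automorphism of $\bM$.

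Both $\phi$ and $Q$ vanish on classes that are trivial near $x$. So $\phi$ descends to $G_x$, and $Q$ descends to the kernel $G^0$ of $\phi$ in $G_x$. The subgroup $G'=\phi^{-1}(d\bZ)=G^0\rtimes\langle s\rangle$ of $G_x$ has finite index in $G$, and $Q$ extends to
\[
\widehat Q\colon G'\longrightarrow\bM\rtimes_\tau\bZ.
\]

Let $N\leq G^0$ be the group of all products $\prod_{j\geq j_0}u_j$, where $j_0\in\bZ$ and $u_j$ is supported in $K_j$. It is normalised by $s$, and we put $L=N\rtimes\langle s\rangle\leq G'$. Define $\iota\colon\bZ^\bN\to N$ by $\iota(a)=\prod_{j\geq0}s^jf^{a_j}s^{-j}$. Then $s\iota(a)s^{-1}=\iota(\tau a)$. As in \S\ref{s:A}, we have $Q\iota(a)=[a]$.

\emph{Step 2: if $t\in G\sm G'$, then $t^{-1}Nt\subseteq\ker Q$.} If $t(x)\neq x$, then the elements of $t^{-1}Nt$ are trivial near $x$. Otherwise lift $t$ to $\Gamma$; its flux is not divisible by $d$. Let $u\in N$ and $j\geq0$. The element $s^{-j}t^{-1}uts^j$ preserves each of the caps $s^{-j}t^{-1}(U_l)$, $l\in\bZ$. Their levels are $d(l-j)-\phi(t)$, so one of them, say $V'$, has $0<\ell(V')<d$.

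Every $\Delta$-translate of $V'$ has the same level, so it cannot be isotoped to lie in $U_1$ or to contain $U$. By Lemma \ref{lem:core}(a), its boundary cuts $K$. Equivalently, $\partial V'$ cuts every $\Delta$-translate of $K$. Proposition \ref{prop:qm}(ii) now gives $q(s^{-j}t^{-1}uts^j)=0$, as required.

\emph{Step 3: the transfer.} Let $k\geq1$, and let $\Theta$ be the composite
\[
H_{k+1}(L)\longrightarrow H_{k+1}(G)\xrightarrow{\ \tr\ }H_{k+1}(G')\xrightarrow{\ \widehat Q_*\ }H_{k+1}(\bM\rtimes\bZ)\xrightarrow{\ \partial\ }\Lambda^k\bM.
\]
By the double coset formula \cite[Proposition III.9.5]{Bro}, the composite of the first two maps is a sum over the double cosets $LtG'$. The term for $t$ is the transfer to $L_t=L\cap tG't^{-1}$, followed by the map induced by $g\mapsto t^{-1}gt$.

If $t\notin G'$, then Step 2 shows that $N\leq L_t$ and that $g\mapsto\widehat Q(t^{-1}gt)$ factors through $L_t/N\leq\bZ$. This term therefore contributes nothing in degree $k+1\geq2$. The remaining term is induced by the inclusion $L\leq G'$. By naturality of the Wang sequence,
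\begin{equation}\label{eq:theta}
\Theta=Q_*\circ\partial\colon H_{k+1}(L)\longrightarrow H_k(N)\longrightarrow\Lambda^k\bM.
\end{equation}

\emph{Step 4: invariant classes.} For $n\geq1$, let $I_n=[10^n-n,\,10^n+n]\cap\bN$. These intervals are disjoint. For a set $F$ of positive integers, put $I_F=\bigcup_{n\in F}I_n$ and
\[
a^F_j=\sum_{n\in F}\max\bigl(0,\,n-|j-10^n|\bigr).
\]
Both $a^F$ and $\tau a^F$ are supported in $I_F$, and their difference takes values in $\{-1,0,1\}$. Let $P_F=\prod_{j\in I_F}\Map(K_j)$. If $f$ is a product of $c$ commutators in $\Map(K)$, then $\iota(\tau a^F-a^F)$ is a product of $c$ commutators in $P_F$. So $\iota(a^F)$ and $\iota(\tau a^F)$ have the same class in $H_1(P_F)$.

Let $F_1,\ldots,F_k$ be disjoint. The class
\[
z=\iota_*(a^{F_1}\wedge\cdots\wedge a^{F_k})\in H_k(N)
\]
is the image of the cross product of the classes $[\iota(a^{F_l})]\in H_1(P_{F_l})$ under $P_{F_1}\times\cdots\times P_{F_k}\to N$. The class $s_*z$ has the same description, with $\tau a^{F_l}$ in place of $a^{F_l}$. Hence $s_*z=z$, and so $z=\partial\tilde z$ for some $\tilde z\in H_{k+1}(L)$. By \eqref{eq:theta},
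\[
\Theta(\tilde z)=[a^{F_1}]\wedge\cdots\wedge[a^{F_k}].
\]

Fix disjoint infinite sets $F_2,\ldots,F_k$ whose union has infinite complement. Let $F_1$ range over an almost disjoint family of $\fc$ subsets of that complement. All the vectors $[a^F]\in\bM$ that occur are linearly independent, since $a^F$ takes the value $n$ at $10^n$ for $n\in F$ and the value $0$ there otherwise. So the elements $\Theta(\tilde z)$ are linearly independent. As $\Theta$ factors through $H_{k+1}(G)$, the images of the classes $\tilde z$ generate a copy of $\bigoplus_\fc\bZ$ in that group.
\end{proof}

\section{Proofs of Theorems \ref{thm:C} and \ref{thm:D}}\label{s:CD}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $S$ has infinitely many ends or exactly one non-planar end, apply Lemma \ref{lem:pure} and Theorem \ref{thm:incompressible}. Otherwise $S$ has finitely many ends, of which $n\geq2$ are non-planar.

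Each end is then attracting. For a non-planar end this follows from Lemma \ref{lem:recognition}, with $U$ a one-ended cap and $B$ a torus with two holes: condition (a) holds because $R$ has infinite genus. Taking powers, we may assume that the contractions are pure. A non-planar end is graduated, so Theorem \ref{thm:higher} gives the statement for $i\geq2$.

Choose disjoint caps, one at each end, that are contracted by pure homeomorphisms. Their complement has compact closure. So every element of $\Pc$ is the product of a compactly-supported class and of classes supported in the caps. The first factor is a product of commutators in $\PMap(S)$, because the mapping class group of a compact surface of genus at least three is perfect \cite[\S5]{Kor}. The other factors are products of commutators in $\PMap(S)$ by Proposition \ref{prop:vanishing}. Thus
\begin{equation}\label{eq:commutator}
\Pc\subseteq[\PMap(S),\PMap(S)].
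\end{equation}
By \cite[Corollary 6]{APV}, the quotient $\PMap(S)/\Pc$ is $\bZ^{n-1}$, generated by handle shifts. It is therefore the abelianisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) The ends that are not punctures form a non-empty countable compact invariant set. Its points of maximal Cantor--Bendixson rank form a finite invariant set. So there is an end $x$ with finite orbit that is not a puncture. If $x$ is not attracting, apply Theorem \ref{thm:A}.

Otherwise let $s$ contract $U$ to $x$, and put $B=U\sm\intr s(U)$, so that
\begin{equation}\label{eq:periodic}
E(U)\sm\{x\}=\bigsqcup_{j\geq0}s^j(E(B)).
\end{equation}
If $E(B)$ is empty, then $x$ is isolated and non-planar. If not, let $T$ be the orbit of a point of maximal rank in $E(B)$. Then $T$ meets each $s^j(E(B))$ in a finite non-empty set, so $x$ is the only accumulation point of $T$ in $E(U)$. In both cases $x$ is graduated, and Theorem \ref{thm:higher} applies.

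(2) The ends with finite orbit are the $n$ ends of rank $\alpha\geq1$. By Theorem \ref{thm:B}, we must decide when such an end $x$ is attracting. Suppose that it is. With the notation above, let $\beta$ be the maximal rank of a point of $E(B)$. Then $\alpha=\beta+1$ by \eqref{eq:periodic}. Moreover, if $R=S\sm\intr U$, then $s$ maps $E(R)$ onto $E(R)\sqcup E(B)$. So $E(R)$ contains infinitely many points of rank $\beta$, and hence a point of rank $\alpha$. Thus $n\geq2$.

Conversely, let $\alpha=\beta+1$ and $n\geq2$. Let $U$ be a planar cap at $x$ with no other end of rank $\alpha$. Let $B$ be planar with end space $\omega^\beta+1$, or a single point if $\beta=0$. Conditions (b)--(d) of Lemma \ref{lem:recognition} are immediate, and (a) holds because $R$ has an end of rank $\beta+1$.

(3) By \eqref{eq:commutator}, $H_1(\Map(S))$ is the abelianisation of $\Map(S)/\Pc$. This group has an infinite cyclic subgroup of index two, generated by a handle shift. Exchanging the two ends inverts the generator. So the group is infinite dihedral, and its abelianisation is $(\bZ/2)^2$.
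\end{proof}

Palmer and Wu ask whether $H^i(\Pc)$ and $H^i(\PMap(S))$ contain rational vector spaces of dimension $2^\fc$ for $i\geq2$ \cite[Question 7.6]{PW}. For the first group the answer is always yes (the case $i=2$ already follows from \cite{Dom}). For the second it is not.

\begin{cor}\label{cor:cohomology}
Let $S$ have infinite type and let $i\geq2$. Then $H^i(\Pc;\bZ)$ contains a rational vector space of dimension $2^\fc$. The same holds for $H^i(\PMap(S);\bZ)$ if $S$ has infinitely many ends or exactly one non-planar end. In the remaining case, $H^2(\PMap(S);\bZ)$ has no non-zero divisible subgroup.
\end{cor}
\begin{proof}
In the first two cases, $H_{i-1}$ has a summand $\bigoplus_\fc\bQ$, by Lemma \ref{lem:pure} and Theorem \ref{thm:incompressible}. By universal coefficients, $H^i$ contains $\prod_\fc\mathrm{Ext}(\bQ,\bZ)$, and $\mathrm{Ext}(\bQ,\bZ)$ is a rational vector space of dimension $\fc$. In the remaining case $H_1$ is free abelian, so $H^2\cong\mathrm{Hom}(H_2,\bZ)$.
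\end{proof}

\section{Remaining questions}\label{s:open}

The following example shows that the last assertion of Theorem \ref{thm:B} needs a hypothesis. Infinitely many finite orbits are a known source of large quotients of homeomorphism groups; see the introduction of \cite{BDR}.

\begin{ex}\label{ex:signs}
For each binary word $w$ of length $n\geq1$, let $Z_w$ be a copy of $\omega^n+1$ in which only the top point is non-planar. Compactify $\bigsqcup_wZ_w$ by the Cantor set of infinite binary words, all marked as non-planar, so that $Z_w$ converges to $\xi$ when $w$ does. Let $S$ have this end space.

The ends with finite orbit are the top points. They form one orbit of size $2^n$ for each $n$. Each is attracting by Lemma \ref{lem:recognition}: take $B$ of genus one with planar end space $\omega^{n-1}+1$, or a single point if $n=1$. So condition (1) of Theorem \ref{thm:B} fails.

The signs of the permutations of these orbits define a homomorphism $\Map(S)\to\prod_{n\geq1}\bZ/2$. It is surjective, because one may exchange $Z_{0^{n-1}0}$ with $Z_{0^{n-1}1}$ for all $n$ in any given set. So (3) holds, and therefore so does (2).
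\end{ex}

\begin{ques}
Which surfaces with an unstable maximal end of infinite orbit have uncountable $H_1(\Map(S))$?
\end{ques}

When $H_1(\Map(S))$ is countable, our only result on higher degrees is Theorem \ref{thm:higher}. It suffices for countable end spaces, but leaves the following open.

\begin{ques}
Which stable surfaces have countable $H_i(\Map(S))$ for all $i$? Can uncountable homology first appear in a degree greater than two?
\end{ques}

\appendix
\section{Abelianisations of Polish groups}\label{app}

\begin{lem}\label{lem:polish}
Let $G$ be a Polish group whose abstract abelianisation $A$ is uncountable. Then $A\otimes\bF$ is uncountable for some prime field $\bF$.
\end{lem}
\begin{proof}
Suppose that $A\otimes\bQ$ is countable. Then the torsion subgroup of $A$ has countable index. So $G$ is covered by countably many cosets of the subgroups
\[
G_n=\{g\in G\mid g^n\in[G,G]\},\qquad n\geq1,
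\]
and some $G_n$ is non-meagre. This subgroup is analytic, so it has the Baire property, and it is open by Pettis's theorem \cite[Theorems 21.6 and 9.9]{Kec}. Hence $nA\cong G/G_n$ is countable and $A/nA$ is uncountable. The latter group has a finite filtration whose factors are quotients of the groups $A/pA$, for primes $p$ dividing $n$. One of these groups is therefore uncountable.
\end{proof}

\end{document}
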